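\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fC}{\mathfrak C}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
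\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bf Universality of Farey gaps in number fields}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Farey fractions of any number field have a limiting gap distribution, as asked by R.~Sayous, and that the convergence is uniform over all fields of a given degree, with the optimal power of the discriminant. We then let the field vary. In the absence of a common subfield there are exactly two universality classes, governed by random unimodular lattices and by random symplectic lattices. The shortest vector of the inverse different decides which one occurs. The rings of integers of quadratic fields are symplectic, whereas those of almost all cubic fields are linear. For almost all ideal classes of an imaginary quadratic field of large discriminant, the gap law is not a rescaling of that of the principal class. Finally, the linear law tends to the exponential law as the degree grows.
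\end{abstract}

\section{Introduction}

Few arithmetic sequences have a known limiting gap distribution, and the known distributions are often far from the exponential law of independent points. Two classical examples are the Farey fractions \cite{Hall} and the square roots modulo one \cite{EM}. Hall's theorem on Farey fractions has been extended to divisibility constraints \cite{BHS} and to rational points in several variables \cite{Marklof,AGM}. R.~Sayous \cite{Sayous} obtained a gap law for each imaginary quadratic field, by means of an equidistribution theorem of J.~Parkkonen and F.~Paulin \cite{PP}. In \cite[\S4]{Sayous}, he asks for an extension to all number fields, and whether the law depends on the class of the ideal generated by the numerator and the denominator.

We answer both questions. Our main purpose is to understand the resulting laws as a family: we show that they become universal when the discriminant grows.

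Let $E=\RR^r\times\CC^c$, with $n=r+2c\geq2$. For $x=(x_i)\in E$, set $\|x\|=\max_i|x_i|$. Let $\Tr(x)$ and $N(x)$ be the trace and the absolute value of the determinant of the multiplication by $x$ on the real vector space $E$. Let $B$ be the closed unit ball, and let $\vol$ be $2^c$ times the Lebesgue measure. We regard a number field $K$ of signature $(r,c)$ as a subring of $E$, and denote by $\OO_K$, $D_K$ and $\fd_K$ its ring of integers, discriminant and different. Given a nonzero fractional ideal $\fa$ of $K$ and $T\in\,]0,+\infty[^{\,r+c}\subset E$, set
\[
\theta=\big(N\fa\;|D_K|^{1/2}\big)^{1/n},\qquad Q=\frac{N(T)}{N\fa\;|D_K|}.
\]
Thus $\fa$ is a lattice of covolume $\theta^n$ in $E$. The \emph{Farey fractions of height at most $T$} form the $\OO_K$-periodic set
\[
\F_T=\Big\{\frac pq\;:\;p,q\in\fa,\ 0<|q_i|\leq T_i\text{ for all }i\Big\}\subset E .
\]
To keep the statements short, we impose no coprimality condition in this introduction. The coprime fractions studied in \cite{Sayous} are covered by Theorems \ref{th:uniform} and \ref{th:classes}. With $\Delta$ denoting Dirac masses, the \emph{empirical gap measure} is
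\[
\mu_T=\frac1{\card(\F_T/\OO_K)}\sum_{x\in\F_T/\OO_K}\Delta_{\delta_T(x)},\qquad
\delta_T(x)=\theta^{-2}\min_{x'\in\F_T\ssm\{x\}}\|T^2(x'-x)\| .
\]
Since $\theta^{-2}\|T^2a\|\geq Q^{2/n}$ for $a\in\OO_K\ssm\{0\}$, measuring distances in the torus $E/\OO_K$ would give the same limits.

\begin{theorem}\label{th:A}
For every pair $(K,\fa)$ there is an absolutely continuous probability measure $\mu_{K,\fa}$ on $[0,+\infty[$ such that the L\'evy distance between $\mu_T$ and $\mu_{K,\fa}$ tends to $0$ as $Q\to+\infty$. The convergence is uniform over all pairs $(K,\fa)$ of signature $(r,c)$.
\end{theorem}

The factor $|D_K|$ in the definition of $Q$ cannot be replaced by a smaller power (Remark \ref{rem:sharp}).

To describe the limits of the laws $\mu_{K,\fa}$, associate with a lattice $\Lambda$ in $E^2\simeq\RR^{2n}$ the set
\[
\Xi(\Lambda)=\{p/q\;:\;(p,q)\in\Lambda,\ q\in B\cap E^\times\}\subset E .
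\]
When $\Lambda$ is a Haar random lattice of covolume one, $\Xi(\Lambda)$ is a stationary point process. We call its nearest neighbour distribution the \emph{linear law} $\mu^{\rm lin}_E$. For $\lambda\in E$, consider the alternating form
\[
\omega_\lambda\big((p,q),(p',q')\big)=\Tr\big(\lambda(pq'-p'q)\big).
\]
If $\lambda$ is invertible and $\omega_\lambda$ is integral on a lattice of covolume one, the orbit of this lattice under $\Sp(\omega_\lambda)\simeq\Sp_{2n}(\RR)$ carries an invariant probability measure. We call the corresponding nearest neighbour distribution a \emph{symplectic law}. Finally, set
\[
\tau(K,\fa)=\theta^2\min\big\{\|\lambda\|\;:\;\lambda\in\fa^{-2}\fd_K^{-1},\ \lambda\neq0\big\}.
\]
Taking norms shows that $\tau(K,\fa)\geq1$. A sequence of number fields has \emph{no persistent subfield} if no field other than $\QQ$ embeds in infinitely many of its terms. In prime degree this just means that the discriminants tend to infinity. The following is our main result.

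\begin{theorem}\label{th:B}
Let $(K_j)$ be number fields of signature $(r,c)$ with no persistent subfield, and let $\fa_j$ be a nonzero fractional ideal of $K_j$.
\begin{itemize}
\item The laws $\mu_{K_j,\fa_j}$ converge narrowly to $\mu_E^{\rm lin}$ if and only if $\tau(K_j,\fa_j)\to+\infty$.
\item If $\tau(K_j,\fa_j)$ is bounded, every subsequence has a further subsequence converging to a symplectic law. If $n=2$ and $\fa_j=\OO_{K_j}$, the whole sequence converges to a symplectic law which depends only on $E$.
\item The two classes differ in their small gaps. As $\delta\to0$, we have $\mu_E^{\rm lin}([0,\delta])\ll\delta^n$, whereas $\mu([0,\delta])\gg\delta^{n-1}$ for every symplectic law $\mu$.
\end{itemize}
\end{theorem}

Both classes occur in every degree $n\geq3$ with $\fa=\OO_K$. As the prime $\ell$ grows, the fields $\QQ(\ell^{1/n})$ are symplectic and the real subfields of degree $n$ of $\QQ(e^{2i\pi/\ell})$ are linear (Remark \ref{rem:examples}). Sequences with a persistent subfield are classified in Theorem \ref{th:limits}. The last result shows that the exponential law appears in large degree.

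\begin{theorem}\label{th:C}
As $n\to+\infty$, with arbitrary signature, the image of $\mu_E^{\rm lin}$ under the map $\delta\mapsto2^{r+c-1}\pi^{2c}\delta^n$ converges to the exponential law of mean one.
\end{theorem}

Thus the Farey gaps of the above cyclic fields are as close as we wish to those of a Poisson process, if $n$ is large and $\ell$ is large in terms of $n$.

As in \cite{Marklof,Sayous}, we encode fractions by lattice points in a cone. The proofs there take place in a homogeneous space attached to the field. We instead place all fields of a given signature in a single space of lattices and apply the theorem of S.~Mozes and N.~Shah \cite{MozesShah}, which rests on Ratner's measure classification. L.~Clozel and E.~Ullmo \cite{CU} used that theorem in a similar way for sequences of special subvarieties; see also \cite{Cohen} for Siegel threefolds, and \cite{Luethi} for horospheres over a fixed totally real field. The same two families of groups arise in the classification of random cut-and-project sets by R.~R\"uhr, Y.~Smilansky and B.~Weiss \cite{RSW}. Theorem \ref{th:C} is a version, conditioned on one lattice vector, of the Poisson theorem of C.~A.~Rogers \cite{Rogers56}, and uses his estimates.

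\section{Farey fractions and marked lattices}

From now on we treat two cases together. The \emph{plain case} is that of the introduction. In the \emph{coprime case}, we add the condition $p\OO_K+q\OO_K=\fa$ to the definition of $\F_T$ and keep the same notation. A sequence $(K_j,\fa_j,T_j)$ of signature $(r,c)$ is \emph{admissible} if $Q_j\to+\infty$ in the plain case, and if $Q_j/\ln|D_{K_j}|\to+\infty$ in the coprime case. Until Section \ref{sec:degree}, the algebra $E$ is fixed and implied constants may depend on it.

\subsection{Dynamical description of the gaps}

Let $G\simeq\SL_{2n}(\RR)$ be the group of real linear maps of $E^2$ with determinant one. It contains $H=\SL_2(E)$ and its subgroup $U=\{u(x):x\in E\}$, where $u(x)(p,q)=(p+xq,q)$. Let $X$ be the space of lattices of covolume one in $E^2$.

A \emph{marking} of $\Lambda\in X$ is a family $S=(S_\ell)$ of subsets $S_\ell\subset\Lambda/\ell\Lambda$, indexed by the primes. A nonzero vector of $\Lambda$ is \emph{forbidden at $\ell$} if its class lies in $S_\ell$, and is \emph{allowed} if it is forbidden at no prime. For an integer $y\geq1$, the lattices with a family $(S_\ell)_{\ell\leq y}$ form a finite cover $X_y$ of $X$. Its components are quotients of $G$ by finite index subgroups of $\SL_{2n}(\ZZ)$. The space of marked lattices $\widehat X=\varprojlim X_y$ is proper over $X$, and a probability measure on it is determined by its images in the $X_y$.

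For $A\subset E$ Borel, the cone
\[
\fC(A)=\{(xq,q)\;:\;x\in A,\ q\in B\cap E^\times\}
\]
has volume $I\vol(A)$, where $I=\int_BN(q)\,dq=\pi^c$. Let $\Xi=\Xi(\Lambda,S)$ be the set of ratios $p/q$ of the allowed vectors in $\fC(E)$. It is locally finite, and $u(x)$ translates it by $x$.

Fix a continuous function $\psi\geq0$ supported in $B$, with integral one and $\psi(0)>0$. For a bounded Borel function $\varphi$ on $[0,+\infty]$, set
\[
\Phi_\varphi(\Lambda,S)=\sum_{x\in\Xi}\psi(x)\,\varphi\Big(\inf_{x'\in\Xi\ssm\{x\}}\|x'-x\|\Big).
\]

\begin{defi}
Let $\nu$ be a $U$-invariant probability measure on $\widehat X$, and let $\rho(\nu)=\int\Phi_1\,d\nu$ be the intensity of $\Xi$. If $0<\rho(\nu)<+\infty$, the \emph{gap law} $\mu[\nu]$ is defined by
\[
\int\varphi\,d\mu[\nu]=\frac1{\rho(\nu)}\int\Phi_\varphi\,d\nu .
\]
\end{defi}

By stationarity, $\mu[\nu]$ does not depend on $\psi$. It gives no mass to $+\infty$, since a stationary random set is almost never a single point.

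With $(K,\fa,T)$ we associate the lattice
\[
\Lambda_T=L^+\times L^-\in X,\qquad L^+=\theta^{-2}T\fa,\qquad L^-=T^{-1}\fa .
\]
We mark it by $S_\ell=\emptyset$ in the plain case, and by $S_\ell=\bigcup_{\fp\mid\ell}\fp\Lambda_T/\ell\Lambda_T$ in the coprime case. The element $u(\theta^{-2}T^2x)$ sends $(\theta^{-2}Tp,\,q/T)$ to $(\theta^{-2}T(p+xq),\,q/T)$. Hence it fixes this marked lattice when $x\in\OO_K$, and for every $x\in E$,
\[
\Xi\big(u(\theta^{-2}T^2x)(\Lambda_T,S)\big)=\theta^{-2}T^2(\F_T+x).
\]
Let $\nu_T$ be the invariant probability measure on the compact orbit $U(\Lambda_T,S)$. Integrating over $x\in E/\OO_K$ and unfolding, we obtain, whenever $\F_T\neq\emptyset$,
\begin{equation}\label{eq:dictionary}
\mu_T=\mu[\nu_T].
\end{equation}

\subsection{Counting estimates}

\begin{lemma}\label{lem:count}
Let $(K_j,\fa_j,T_j)$ be admissible and write $\nu_j=\nu_{T_j}$. Let $f\geq0$ be a Riemann integrable function on $E^2$ with compact support.
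\begin{enumerate}
\item We have $\int\sum_{v\in\Lambda\ssm\{0\}}f(v)\,d\nu_j\to\int f$. In particular $(\nu_j)$ is tight.
\item If the sum is restricted to the vectors forbidden at a given prime $\ell$, the upper limit is at most $n\ell^{-2}\int f$.
\item Let $A$ be a ball, and let $Z_y$ be the number of vectors in $\fC(A)$ which are forbidden at some prime $\ell>y$. Then $\limsup_j\int Z_y\,d\nu_j\ll\vol(A)/y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $j$. A nonzero $p\in L^+$ satisfies $\|p\|^n\geq N(p)\geq Q$. Hence the vectors with $q=0$ do not contribute for large $j$.

Let $\fc$ be a nonzero integral ideal. The dual of $\fc L^-$ for the trace form is $T(\fc\fa\fd_K)^{-1}$, whose nonzero elements $x$ satisfy $\|x\|^n\geq Q/N\fc$. By the transference theorem \cite[Ch.~XI]{Cassels},
\begin{equation}\label{eq:cover}
\text{the covering radius of }\fc L^-\text{ is }\ll(N\fc/Q)^{1/n}.
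\end{equation}
For $q\in\fc\fa\ssm\{0\}$, the map $x\mapsto xq$ from $E/\OO_K$ to $E/\fc\fa$ preserves the Haar probability measures. Unfolding the sum over $p$ gives
\begin{equation}\label{eq:mean}
\int\sum_{(p,q)\in\fc\Lambda,\ q\neq0}f(p,q)\,d\nu_T=\frac{\theta^n}{N(T)\,N\fc}\sum_{q\in\fc L^-\ssm\{0\}}\int_Ef(p,q)\,dp .
\end{equation}
The covolume of $\fc L^-$ is $\theta^nN\fc/N(T)$, so the right-hand side is $N\fc^{-2}$ times a Riemann sum for $\int f$. Its mesh tends to $0$ by \eqref{eq:cover} if $N\fc$ is bounded. Taking $\fc=\OO_K$, and then each of the at most $n$ primes above $\ell$, proves the limits in (1) and (2). Tightness follows from Mahler's criterion, taking for $f$ the indicator function of a small ball.

For (3), only the coprime case needs a proof. We sum \eqref{eq:mean} over the primes $\fc=\fp$ above $\ell>y$, with $f$ the indicator function of $\fC(A)$. If $N\fp\leq Q$, the covering radius of $\fp L^-$ is bounded, so the term is $\ll\vol(A)N\fp^{-2}$. These terms add up to $O(\vol(A)/y)$.

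For the primes with $N\fp>Q$, we exchange the sums. The set $L^-\cap B$ has $O(N(T)/\theta^n)$ elements. For each nonzero element $q$, the integral ideal $(Tq)\fa^{-1}$ has norm at most $Q|D_K|$, hence at most $\log_2(Q|D_K|)$ prime factors. These primes therefore contribute $O(\vol(A)\ln(Q|D_K|)/Q)$, which tends to $0$.
\end{proof}

\section{Existence and classification of the limit laws}

\subsection{Limits of the horospherical measures}

Call an admissible sequence \emph{prepared} if $\nu_j$ converges narrowly to a probability measure $\nu$ on $\widehat X$, and if there is a subfield $F\subset E$, contained in every $K_j$, such that no strictly larger subfield of $E$ lies in infinitely many $K_j$. Every admissible sequence has a prepared subsequence: use tightness, and take $F$ of maximal degree among the subfields contained in infinitely many $K_j$. Let $F_\RR\subset E$ be the real span of $F$, and let $m=[K_j:F]$. Then $E^2$ is a free $F_\RR$-module of rank $2m$.

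\begin{theorem}\label{th:limits}
For every prepared sequence there is a connected group $M$, with $H\subset M\subset G$, such that $\nu$ is $M$-invariant and its image in each $X_y$ is carried by one closed $M$-orbit. Exactly one of the following holds.
\begin{itemize}
\item[\rm(L)] We have $m\geq2$, $M=\SL_{F_\RR}(E^2)\simeq\SL_{2m}(F_\RR)$, and $\tau(K_j,\fa_j)\to+\infty$.
\item[\rm(S)] There is $\lambda\in E^\times$ such that $\omega_\lambda$ is integral on the lattices in the support of $\nu$, and $M\simeq\Sp_{2m}(F_\RR)$ is the group of $F_\RR$-linear maps preserving $\omega_\lambda$. The sequence $\tau(K_j,\fa_j)$ is bounded.
\end{itemize}
Furthermore, if $(K_j,\fa_j,T'_j)$ is also admissible, then $\nu_{T'_j}\to\nu$.
\end{theorem}

We use the following two results.
\begin{itemize}
\item[(MS)] \cite[Th.~1.1]{MozesShah} Let $\Gamma$ be a lattice in $G$. Let $\nu_j$ be probability measures on $G/\Gamma$, each invariant and ergodic under some one-parameter unipotent subgroup, converging to a probability measure $\nu$. Let $G_\nu$ be the stabiliser of $\nu$ and let $z\in\supp\nu$. Then $\supp\nu=G_\nu z$, and there are $g_j\to1$ such that $g_jz\in\supp\nu_j\subset g_jG_\nu z$ for all large $j$.
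\item[(C)] (\'E.~Cartan, see \cite{GQS}) An irreducible Lie subalgebra of $\mathfrak{sl}_d(\CC)$ which contains an element of rank one is either $\mathfrak{sl}_d(\CC)$ or the Lie algebra of a symplectic form.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:limits}]
Fix $y$, and keep the notation $\nu_j,\nu$ for the images in $X_y$. Each $\nu_j$ is the Haar measure of a torus, hence is ergodic under some one-parameter subgroup of $U$. For large $j$ these measures lie on a single component of $X_y$. Apply (MS) there, at a point $z$ with underlying lattice $\Lambda$, and set $V=\QQ\Lambda$. We freely discard finitely many indices.

\medskip\noindent\emph{Step 1: the group $M$.}
The lattices $g_j\Lambda$ are stable under $\OO_F$, hence so is their limit $\Lambda$. For $a\in\OO_F$, the endomorphisms $g_j^{-1}ag_j$ of $\Lambda$ converge to $a$, so they are eventually equal to $a$. Thus we may assume that $g_j$ commutes with $F$.

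The group $U_j=g_j^{-1}Ug_j$ satisfies $U_jz\subset G_\nu z$. Since $U_j$ is connected and the stabiliser of $z$ is countable, $U_j\subset G_\nu$. Conjugation by $g_j$ makes $V$ a plane over $K_j$. The conjugates of the maps $(p,q)\mapsto(\theta_j^{-2}T_j^2xq,0)$, for $x\in K_j$, form a $\QQ$-structure $\fu_j\subset\End_\QQ(V)$ of the Lie algebra of $U_j$. It is the $K_j$-line spanned by a nonzero nilpotent $K_j$-linear map.

Let $\fm$ be the Lie algebra over $\QQ$ generated by all the $\fu_j$. It is the Lie algebra of the connected algebraic $\QQ$-group generated by the $U_j$, which has no nontrivial character. Let $M$ be the identity component of its group of real points. By \cite{BHC}, the orbit $Mz$ is closed and has finite volume. We have $M\subset G_\nu$. Moreover $\supp\nu_j=g_jU_jz\subset g_jMz$, so that $\supp\nu\subset Mz$. Hence $\nu$ is the invariant probability measure on $Mz$. In particular $M$ is the identity component of the stabiliser of the image of $\nu$ in $X$, and does not depend on $y$.

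\medskip\noindent\emph{Step 2: the $\fm$-module $V$ is simple, with commutant $F$.}
By Lemma \ref{lem:count}\,(1) and Fatou's lemma, the measure
\[
W\mapsto\int\card\big((\Lambda'\ssm\{0\})\cap W\big)\,d\nu(\Lambda')
\]
is at most $\vol$. If $V$ had a nonzero proper submodule, its real span would be a negligible set containing nonzero vectors of every lattice in $M\Lambda$. Hence $V$ is simple.

The commutant contains $F$. Conversely, let $b\in\End_\QQ(V)$ commute with $\fm$. After scaling, $b$ preserves $\Lambda$. The maps $b_j=g_jbg_j^{-1}$ converge to $b$ and commute with $U$. They preserve $g_j\Lambda\in U\Lambda_{T_j}$, hence also $\Lambda_{T_j}$. A computation with block matrices shows that a real linear map commuting with $U$ has the form
\[
b_j(p,q)=(a_jp+\phi_j(q),\,a_jq),\qquad a_j\in E,\quad\phi_j\in\End_\RR(E).
\]
Therefore $a_j\in\OO_{K_j}$ and $\phi_j(L_j^-)\subset L_j^+$. By \eqref{eq:cover}, $L_j^-$ contains a basis of $E$ whose vectors tend to $0$, while the nonzero vectors of $L_j^+$ have length at least $Q_j^{1/n}$. Since $\phi_j$ is bounded, it vanishes for large $j$.

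The $a_j$ are then roots in $E$ of the minimal polynomial of $b$, and there are finitely many such roots. One of them, say $a$, occurs infinitely often. The field $F(a)$ lies in infinitely many $K_j$, so $a\in F$. Hence $b=\lim b_j=a\in F$.

\medskip\noindent\emph{Step 3: the two possibilities.}
Each $\fu_j$ is an $F$-subspace of $\mathfrak{sl}_F(V)$, so $\fm$ is a Lie algebra over $F$. By Step 2 and the double centraliser theorem, it generates the associative algebra $\End_F(V)$. Thus, for any embedding $F\to\CC$, the algebra $\fm\otimes_F\CC$ acts irreducibly on $V\otimes_F\CC$. It contains an element of rank one, namely the product of a generator of $\fu_j$ with a primitive idempotent of $K_j\otimes_F\CC\simeq\CC^m$.

By (C), either $m\geq2$ and $\fm=\mathfrak{sl}_F(V)$, or $\fm=\mathfrak{sp}(V,\omega)$ for a symplectic form $\omega$. We may take $\omega$ to be defined over $F$, since invariance is a system of linear equations over $F$.

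\medskip\noindent\emph{Step 4: the role of the different.}
Suppose that $\fm=\mathfrak{sp}(V,\omega)$. Scale $\omega$ so that $\Omega=\Tr_{F/\QQ}\circ\,\omega$ is integral on $\Lambda$, and extend $\Omega$ to $E^2$. Then $M$ is the group of $F_\RR$-linear maps preserving $\Omega$. The forms $\Omega_j=\Omega(g_j^{-1}\cdot,g_j^{-1}\cdot)$ converge to $\Omega$. They are nondegenerate and $U$-invariant, hence integral on $\Lambda_{T_j}$. Write
\[
\Omega_j\big((p,q),(p',q')\big)=\alpha(p,p')+\beta(p,q')-\beta(p',q)+\gamma(q,q').
\]
Invariance under $U$ gives $\alpha=0$ and $\beta(xq,q')=\beta(xq',q)$ for all $x,q,q'\in E$. Taking $q=1$, we find $\beta(x,q')=\Tr(\lambda_jxq')$ for some $\lambda_j\in E$. The form $\gamma$ is bounded and integral on $L_j^-$, so it vanishes for large $j$.

Thus $\Omega_j=\omega_{\lambda_j}$, and $\Omega=\omega_\lambda$ with $\lambda=\lim\lambda_j\in E^\times$. The integrality of $\beta$ on $L_j^+\times L_j^-$ means that $\lambda_j\in\theta_j^2\fa_j^{-2}\fd_{K_j}^{-1}$. Hence $\tau(K_j,\fa_j)\leq\|\lambda_j\|$ is bounded, and (S) holds.

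Suppose next that $m\geq2$ and $\fm=\mathfrak{sl}_F(V)$. If $\tau(K_j,\fa_j)$ did not tend to infinity, then along a subsequence some $\lambda_j\in\theta_j^2\fa_j^{-2}\fd_{K_j}^{-1}$ would converge to an element $\lambda$ with $\|\lambda\|\geq1$. The form $\omega_{\lambda_j}$ is integral on all lattices in $U\Lambda_{T_j}$. Hence $\omega_\lambda$ would be integral on all lattices in $M\Lambda$, and would be $M$-invariant by connectedness. But the complexification of $M$ is a product of copies of $\SL_{2m}(\CC)$ acting on the sum of their standard representations. For $m\geq2$ it preserves no nonzero bilinear form. So (L) holds.

\medskip\noindent\emph{Step 5: independence of $T_j$.}
The elements of $H$ are $F_\RR$-linear and preserve all the forms $\omega_{\lambda'}$ with $\lambda'\in E$. They have determinant one over $F_\RR$, since $H$ is perfect. In both cases we therefore have $H\subset M$, and $H\subset g_jMg_j^{-1}$ for large $j$.

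The marked lattice $\Lambda_{T'_j}$ is the image of $\Lambda_{T_j}$ under $\operatorname{diag}(T'_j/T_j,T_j/T'_j)\in H$. Hence
\[
\supp\nu_{T'_j}\subset Hg_jz\subset g_jMz .
\]
Every limit point $\nu'$ of the tight sequence $(\nu_{T'_j})$ thus satisfies $\supp\nu'\subset\supp\nu$. Exchanging $T_j$ and $T'_j$ along a subsequence converging to $\nu'$ gives the reverse inclusion. Two homogeneous probability measures with the same support are equal. So $\nu'=\nu$ on every $X_y$.
\end{proof}

\subsection{From lattices back to gaps}

The functions $\Phi_\varphi$ are unbounded. They are also discontinuous at lattices where two vectors with the same ratio can be separated by a perturbation. The next result deals with both difficulties.

\begin{proposition}\label{prop:gaps}
For a prepared sequence, we have $0<\rho(\nu)<+\infty$. The law $\mu[\nu]$ is absolutely continuous, and $\mu_{T_j}\to\mu[\nu]$ narrowly.
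\end{proposition}

\begin{proof}
\emph{Mean values.} We argue as in \cite{Veech}. The mean counting measure of the nonzero vectors under $\nu$ is $H$-invariant and at most $\vol$. Since $H$ has an open orbit of full measure in $E^2$, it is a constant multiple of $\vol$. Every lattice of $X$ has density one in large balls, so the constant is at least one by Fatou's lemma. Hence
\begin{equation}\label{eq:siegel}
\int\sum_{v\in\Lambda\ssm\{0\}}f(v)\,d\nu=\int_{E^2}f\qquad(f\geq0).
\end{equation}
In particular $\rho(\nu)\leq I$.

On the support of $\nu$, the proportion of classes outside $S_\ell$ is at least $(1-\ell^{-2})^n$. By the Chinese remainder theorem and the same argument, the vectors forbidden at no $\ell\leq y$ have mean counting measure at least $\zeta(2)^{-n}\vol$. By Lemma \ref{lem:count}\,(2) and Fatou's lemma, those forbidden at some $\ell>y$ have mean counting measure at most $(n/y)\vol$. Hence $\rho(\nu)>0$, and the bound of Lemma \ref{lem:count}\,(3) also holds for $\nu$.

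\medskip\noindent\emph{Absolute continuity.} For each lattice, the nonzero distances between the ratios $p/q$ of its vectors with $q\in E^\times$ form a countable set. The element $\operatorname{diag}(t,t^{-1})\in H$, for $t>0$, multiplies this set by $t^2$. A given negligible subset of $[0,+\infty[$ is therefore avoided for almost every $t$. By Fubini's theorem and invariance, it is avoided by $\nu$-almost every lattice. So it is $\mu[\nu]$-negligible.

\medskip\noindent\emph{Equal ratios.} We claim that, for $\nu$-almost every lattice, two vectors in $E\times E^\times$ with the same ratio are proportional over $F$. Let $v,v'$ be $F$-independent vectors of a lattice in the support. The map $g\mapsto\det(gv,gv')\in E$ is analytic on the connected group $M$. It suffices to show that it is not identically zero, under the assumption that $v\in E\times E^\times$ and $v'\in Ev$.

Let $\sigma$ be an infinite place of $F$, and let $E_\sigma$ be the corresponding factor of $E$. It has dimension $m$ over $F_\sigma$. The components $v_\sigma,v'_\sigma$ are independent over $F_\sigma$ and both lie in $E_\sigma v_\sigma$, so $m\geq2$. In both cases (L) and (S), $M$ contains the group of some $F_\sigma$-bilinear symplectic form on $E_\sigma^2$. The hyperplane $v_\sigma^\perp$ has dimension $2m-1>m$, so it contains a vector outside $E_\sigma v_\sigma\cup(v'_\sigma)^\perp$. The symplectic transvection along this vector fixes $v$ and moves $v'$ out of $Ev$. This proves the claim.

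\medskip\noindent\emph{Convergence.} Let $\varphi$ be either the constant $1$ or a continuous function supported in $[0,R]$. Set $A=(R+2)B$ and $Z=\card(\Lambda\cap\fC(A))$. Let $\Phi^y_\varphi$ be defined like $\Phi_\varphi$, but ignoring the $S_\ell$ with $\ell>y$. Both functions are $O(Z)$, and they are equal when $Z_y=0$.

By \eqref{eq:siegel}, almost no lattice has a nonzero vector on the boundary of $\fC(A)$. Thus $Z$ is continuous $\nu$-almost everywhere, and converges in law. Its means converge as well, by Lemma \ref{lem:count}\,(1) and \eqref{eq:siegel}. Hence $Z$ is uniformly integrable with respect to the $\nu_j$.

All our measures are carried by the closed set of $\OO_F$-stable marked lattices. In this set, a relation $av=a'v'$ with $a,a'\in\OO_F$ persists under small perturbations $g$. Indeed, $agv-a'gv'$ is then a short vector of $g\Lambda$, and so is zero. Distinct ratios remain distinct. By the claim, the restriction of $\Phi_\varphi^y$ to this set is continuous at $\nu$-almost every point. With uniform integrability, this gives $\int\Phi^y_\varphi\,d\nu_j\to\int\Phi^y_\varphi\,d\nu$.

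Finally, $|\Phi_\varphi-\Phi_\varphi^y|\ll Z\,\mathbf 1_{Z_y>0}$. By Lemma \ref{lem:count}\,(3) and uniform integrability, we may let $y\to+\infty$ and obtain $\int\Phi_\varphi\,d\nu_j\to\int\Phi_\varphi\,d\nu$. In particular $\F_{T_j}\neq\emptyset$ for large $j$, and we conclude with \eqref{eq:dictionary}.
\end{proof}

The following statement contains Theorem \ref{th:A}.

\begin{theorem}\label{th:uniform}
In both the plain and the coprime case, for fixed $(K,\fa)$, the measure $\mu_T$ converges to an absolutely continuous probability measure $\mu_{K,\fa}$ as $N(T)\to+\infty$. Along every admissible sequence, the L\'evy distance between $\mu_{T_j}$ and $\mu_{K_j,\fa_j}$ tends to $0$.
\end{theorem}

\begin{proof}
Fix $(K,\fa)$ and choose one prepared sequence $(K,\fa,T_j)$, with limit $\nu$. By the last assertion of Theorem \ref{th:limits}, $\nu_{T'_j}\to\nu$ whenever $N(T'_j)\to+\infty$. Proposition \ref{prop:gaps} gives the first claim, with $\mu_{K,\fa}=\mu[\nu]$.

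It is enough to prove the second claim for a prepared sequence $(K_j,\fa_j,T_j)$, with limit $\nu$. Choose $T'_j$ so large that $(K_j,\fa_j,T'_j)$ is admissible and that $\mu_{T'_j}$ is within $1/j$ of $\mu_{K_j,\fa_j}$. By Theorem \ref{th:limits} and Proposition \ref{prop:gaps}, both $\mu_{T_j}$ and $\mu_{T'_j}$ converge to $\mu[\nu]$.
\end{proof}

For $K$ imaginary quadratic, the coprime law $\mu_{K,\OO_K}$ is the law of \cite{Sayous}, dilated by $|D_K|^{-1/2}$.

\section{Small gaps and universality classes}

We now assume that there is no persistent subfield, so that $F=\QQ$ for every prepared subsequence.

\begin{proposition}\label{prop:small}
Let $\nu$ be the limit of a prepared sequence with $F=\QQ$. As $\delta\to0$, we have $\mu[\nu]([0,\delta])\ll\delta^n$ in case {\rm(L)}, and $\mu[\nu]([0,\delta])\gg_\nu\delta^{n-1}$ in case {\rm(S)}. The second estimate also holds for every symplectic law.
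\end{proposition}

\begin{proof}
In case (L), the image of $\nu$ in $X$ is the Haar measure. A point $x\in\Xi\cap B$ with gap at most $\delta$ yields two linearly independent lattice vectors, one in $\fC(B)$ and one in $\fC(x+\delta B)$. By the mean value formula for independent pairs \cite{Rogers55}, the expected number of such pairs is $I^2\vol(B)\vol(\delta B)\ll\delta^n$.

In case (S), write $\omega=\omega_\lambda$ and $M=\Sp(\omega)$. Fix a lattice $\Lambda$ in the support, with stabiliser $\Gamma_M$ in $M$. Since $\nu$ is $M$-invariant, it is induced by a $\Gamma_M$-invariant probability measure $\kappa$ on the markings of $\Lambda$. That is, $\nu$ is locally the image of $dg\otimes\kappa$ under $(g,S)\mapsto g(\Lambda,S)$. As $\rho(\nu)>0$, some $v\in\Lambda$ is allowed with positive $\kappa$-probability.

Choose $z\in\Lambda$ with $\omega(v,z)\neq0$, and then $w\in\Lambda\ssm\{0\}$ orthogonal to $v$ and $z$. This is possible since $n\geq2$, and $v,w$ are independent. The map
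\[
\gamma:e\mapsto e+\omega(e,z)w+\omega(e,w)z
\]
belongs to $\Gamma_M$, and $\gamma^kv=v+k\,\omega(v,z)w$. By Poincar\'e recurrence, there is $k\geq1$ such that $v$ and $v'=\gamma^kv$ are both allowed with positive probability. These two vectors are independent and orthogonal.

By Witt's theorem, $g\mapsto(gv,gv')$ is a submersion from $M$ onto the manifold of independent orthogonal pairs. This manifold contains $((0,q_0),(0,q'_0))$, where $q_0,q'_0$ are any invertible, $\RR$-independent elements in the interior of $B$. Near this point, it consists of the pairs $((xq,q),((x+\xi)q',q'))$ such that $\Tr(\lambda qq'\xi)=0$. Thus $\xi$ ranges over a hyperplane of $E$. In a fixed small open subset of $M$, the conditions $0<\|\xi\|\leq\delta$ and $\psi(x)\geq\psi(0)/2$ therefore hold on a set of measure $\gg\delta^{n-1}$. This proves the lower bound. For a symplectic law, the same proof applies with the empty marking.
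\end{proof}

\begin{theorem}\label{th:classes}
Let $(K_j)$ have signature $(r,c)$ and no persistent subfield. In the coprime case, assume moreover that for every prime $\ell$ the list of residue degrees of the primes of $K_j$ above $\ell$ is eventually constant. Suppose that either
\begin{enumerate}
\item $\tau(K_j,\fa_j)\to+\infty$, or
\item $n=2$ and $\fa_j=\OO_{K_j}$.
\end{enumerate}
Then $\mu_{K_j,\fa_j}$ converges, to a law of type {\rm(L)} under the first assumption and of type {\rm(S)} under the second. Under each assumption, the limit depends only on $E$ in the plain case, and only on $E$ and these lists in the coprime case.
\end{theorem}

\begin{proof}
Choose $T_j$ making the sequence admissible. By Theorem \ref{th:uniform} and Proposition \ref{prop:gaps}, it suffices to determine, for every prepared subsequence and every $y$, the group $M$ and the orbit in $X_y$ given by Theorem \ref{th:limits}.

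Under the first assumption $M=G$, which settles the plain case. In the coprime case, let $(f_i)$ be the list attached to $\ell$. For large $j$, the set $S_\ell$ is the union of the kernels of the components of a linear surjection $\Lambda/\ell\Lambda\to\bigoplus_i\FF_\ell^{2f_i}$. The group $\operatorname{GL}_{2n}(\FF_\ell)$ is transitive on such sets. Their stabilisers contain elements of any determinant, so $\SL_{2n}(\FF_\ell)$ is transitive too. Since $\SL_{2n}(\ZZ)$ surjects onto $\prod_{\ell\leq y}\SL_{2n}(\FF_\ell)$, the lists determine a single component of $X_y$, as required.

Under the second assumption, $\fd_{K_j}=\sqrt{D_{K_j}}\,\OO_{K_j}$. Take $\lambda=i$ if $E=\CC$, and $\lambda=(1,-1)$ if $E=\RR^2$. Then $\tau(K_j,\OO_{K_j})=1$, and $\omega_\lambda$ is integral and unimodular on the lattices in the support of $\nu_j$. Such lattices form a single closed orbit of $\Sp(\omega_\lambda)$. Hence $M=\Sp(\omega_\lambda)$, which settles the plain case.

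In the coprime case, the orthogonal of $\fp\Lambda/\ell\Lambda$ is $\ell\fp^{-1}\Lambda/\ell\Lambda$. So $S_\ell$ is $\{0\}$ if $\ell$ is inert, a Lagrangian plane if $\ell$ ramifies, and the union of two complementary orthogonal planes if $\ell$ splits. By Witt's theorem, $\Sp_4(\FF_\ell)$ is transitive on each kind. Since $\Sp_4(\ZZ)$ surjects onto $\prod_{\ell\leq y}\Sp_4(\FF_\ell)$, the orbit in $X_y$ is again determined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
The third assertion is Proposition \ref{prop:small}. If $\tau(K_j,\fa_j)\to+\infty$, the proof of Theorem \ref{th:classes} shows that the limit is $\mu_E^{\rm lin}$. If $\tau(K_j,\fa_j)$ is bounded along a subsequence, choose admissible $T_j$ and extract a prepared subsequence from it. This subsequence is of type (S), so by Proposition \ref{prop:gaps} and Theorem \ref{th:uniform} its laws converge to a symplectic law. By the third assertion, this law is not $\mu_E^{\rm lin}$. The statement on quadratic fields is part of Theorem \ref{th:classes}.
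\end{proof}

For an imaginary quadratic field, $\mu_{K,\fa}$ depends only on the class of $\fa$. It is suggested in \cite[\S4]{Sayous} that the coprime law might be independent of this class, up to rescaling. The next result shows that it is not.

\begin{corollary}\label{cor:ideal}
In both the plain and the coprime case, the proportion of ideal classes $[\fa]$ of an imaginary quadratic field $K$ for which $\mu_{K,\fa}$ is a dilate of $\mu_{K,\OO_K}$ tends to $0$ as $|D_K|\to+\infty$.
\end{corollary}

\begin{proof}
For $\lambda\in\fa^{-2}\fd_K^{-1}$, the integral ideal $\lambda\fa^2\fd_K$ has norm $\theta^4|\lambda|^2$. As $\fd_K$ is principal, $\tau(K,\fa)^2$ is the least norm of an integral ideal in the class of $\fa^2$. For fixed $C$, there are $O_C(1)$ integral ideals of norm at most $C^2$. By genus theory, each class has at most $|D_K|^{o(1)}$ square roots. By Siegel's theorem the class number is $|D_K|^{1/2+o(1)}$. Hence the proportion of classes with $\tau(K,\fa)\leq C$ tends to $0$.

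It remains to show that $\tau$ is bounded on the pairs in the statement. Otherwise, there is a sequence of such pairs with $\tau(K_j,\fa_j)\to+\infty$, and then $|D_{K_j}|\to+\infty$. By a diagonal extraction and Theorem \ref{th:classes}, we may assume that $\mu_{K_j,\fa_j}$ converges to a law of type (L) and $\mu_{K_j,\OO_{K_j}}$ to a law of type (S). Both are probability measures on $]0,+\infty[$, so the dilation factors stay in a compact subset of $]0,+\infty[$. The two limits are thus dilates of each other, contradicting Proposition \ref{prop:small}.
\end{proof}

\begin{remark}\label{rem:examples}
Here are examples with $n\geq3$ and $\fa=\OO_K$. In the first two, the prime $\ell$ tends to infinity and is totally ramified, so there is no persistent subfield.
\begin{itemize}
\item Let $K=\QQ(\alpha)$ with $\alpha^n=\ell$, and let $f=[\OO_K:\ZZ[\alpha]]$. Then $f^2|D_K|=n^n\ell^{n-1}$ and $\ell\nmid f$, so $f\leq n^{n/2}$. Since $f/(n\alpha^{n-1})\in\fd_K^{-1}$, we get $\tau\leq f$. This family is symplectic.
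\item For $\ell\equiv1\bmod2n$, let $K$ be the subfield of degree $n$ of $\QQ(e^{2i\pi/\ell})$. It is totally real with $D_K=\ell^{n-1}$, and the Gaussian periods form an integral basis with $\|\eta\|\leq\sqrt\ell$ for each period $\eta$. A nonzero $\lambda\in\fd_K^{-1}$ satisfies $|\Tr(\lambda\eta)|\geq1$ for some $\eta$. Hence $\tau\geq\ell^{1/2-1/n}/n$, and this family is linear.
\item For $n=3,4,5$, order the $S_n$-fields of a given signature by discriminant. The shapes of the projections of $\OO_K$ orthogonal to $1$ equidistribute \cite{BH}. When the shape stays in a compact set, $\OO_K$ has a basis of vectors of length $O(|D_K|^{1/(2n-2)})$, whence $\tau\gg|D_K|^{1/n-1/(2n-2)}$. Thus $\mu_{K,\OO_K}\to\mu_E^{\rm lin}$, in the plain case, along a set of such fields of density one.
\end{itemize}
\end{remark}

\begin{remark}\label{rem:sharp}
Consider the plain case with $K$ imaginary quadratic, $\fa=\OO_K$, $T\geq1$ and $Q=T^2/|D_K|<1/4$. All denominators are then rational integers. Each fraction can be written $p/q$ with $T/2<q\leq T$, and has the neighbour $(p+1)/q$. So all gaps are at most $2\sqrt Q$, and $\mu_T\to\Delta_0$ if $Q\to0$. On the other hand, $\mu_{K,\OO_K}$ has an absolutely continuous limit. The power of the discriminant in Theorem \ref{th:A} is therefore optimal.
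\end{remark}

\section{The exponential law in large degree}\label{sec:degree}

We recall three facts about a Haar random lattice $\Lambda_0$ of covolume one in $\RR^d$, with $d\geq3$.
\begin{itemize}
\item[(R1)] For $f\geq0$ bounded and integrable, $\sum_{z\in\Lambda_0\ssm\{0\}}f(z)$ has mean $\int f$ and variance at most $2\zeta(d/2)^2\int f^2$. This follows from the first and second moment formulas \cite{Rogers55} and the Cauchy--Schwarz inequality.
\item[(R2)] Fix $k$, and let $Y=-Y$ be a Borel set of finite volume. For $d$ large in terms of $k$, the probability that $(\Lambda_0\cap Y\ssm\{0\})/\pm1$ has a linearly dependent subset with at most $k$ elements is $O_k\big((1+\vol Y)^k(3/4)^{d/2}\big)$. Indeed, this is Rogers's bound \cite[Th.~4]{Rogers56} for the difference between the $k$-th moment of $\card(\Lambda_0\cap Y\ssm\{0\})$ and its Poisson main term. The main term counts exactly the $k$-tuples whose distinct classes modulo $\pm1$ are independent.
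\item[(R3)] For $v\neq0$, let $\nu_v$ be the probability measure, invariant under the stabiliser of $v$, on the lattices containing $v$ as a primitive vector. For measurable $f\geq0$,
\[
\mathbb E\sum_{v\in\Lambda_0\text{ primitive}}f(v,\Lambda_0)=\frac1{\zeta(d)}\int_{\RR^d}\int f(v,\Lambda)\,d\nu_v(\Lambda)\,dv .
\]
Take volume preserving linear coordinates $(z,t)\in\RR^{d-1}\times\RR$ in which $v=(0,1)$. A $\nu_v$-random lattice is then $\{(z,t):z\in\bar\Lambda,\ t\equiv\chi(z)\bmod1\}$, where $\bar\Lambda$ is Haar random in $\RR^{d-1}$ and $\chi$ is uniform in $\operatorname{Hom}(\bar\Lambda,\RR/\ZZ)$. See \cite[\S7]{MSt}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:C}]
Fix $s>0$, define $\delta$ by $s=2^{r+c-1}\pi^{2c}\delta^n$, and let $W=\fC(\delta B)$. Then $\vol W=2s$. Almost surely, each point of $\Xi$ comes from exactly one pair of opposite primitive vectors. Let $q$ be random in $B$ with density $N(q)/I$, and set $v=(0,q)$. By (R3) and $U$-equivariance,
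\begin{equation}\label{eq:palm}
\mu_E^{\rm lin}(\,]\delta,+\infty[\,)=\mathbb E_q\ \nu_v\big\{\Lambda:\Lambda\cap W\subset\ZZ v\big\}.
\end{equation}
We have to show that this tends to $e^{-s}$. Use the coordinates of (R3), with $d=2n$, and write $W_z=\{t:(z,t)\in W\}$.

\medskip\noindent\emph{The fibres of $W$.} A uniform point of $W$ is $(xq',q')$, where $x$ is uniform in $\delta B$ and $q'$ is an independent copy of $q$. The coordinates of $q'$ are independent, with uniform signs or arguments. The variable $|q'_i|^2$ at a real place, and $|q'_i|^4$ at a complex place, is uniform in $[0,1]$. With probability $1-O(1/n)$, we therefore have
\[
\|x\|\leq(1-n^{-2})\delta\qquad\text{and}\qquad n^{-1}\leq|q'_i|\leq1-n^{-2}\ \text{ for all }i .
\]
In that case $(xq',q'+tq)\in W$ for all $|t|\leq n^{-3}$. So the fibre through this point has measure at least $n^{-3}$.

For fixed $\varepsilon>0$ and each sign, the events $|q'_i\pm\varepsilon q_i|>1$ are independent as $i$ varies. Their probabilities are bounded below in terms of $\varepsilon$, and there are at least $n/2$ of them. With probability $1-o(1)$, both $q'+\varepsilon q$ and $q'-\varepsilon q$ thus lie outside the convex set $B$. The fibre then has diameter at most $2\varepsilon$.

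It follows that there is a sequence $\varepsilon_n\to0$ with the following property. Let $Y=-Y$ be the set of $z$ such that $W_z$ has measure at least $n^{-3}$ and diameter at most $\varepsilon_n$, and let $W'$ be the part of $W$ above $Y$. Then
\[
\mathbb E_q\vol(W\ssm W')\to0\qquad\text{and}\qquad\vol Y\leq2sn^3 .
\]
By (R1) and (R3), the mean number of points of $\Lambda\ssm\ZZ v$ in a set is the volume of that set. We may therefore replace $W$ by $W'$ in \eqref{eq:palm}.

\medskip\noindent\emph{The Poisson approximation.} Condition on $q$ and $\bar\Lambda$. We need the probability that none of the events
\[
\chi(z)\in W_z+\ZZ,\qquad z\in(\bar\Lambda\cap Y\ssm\{0\})/\pm1,
\]
occurs. For $n$ large, the probability of each event is the measure of $W_z$, which is at most $\varepsilon_n$. Let $\Sigma$ be the sum of these probabilities. By (R1), given $q$, it has mean $\frac12\vol W'$ and variance $O(s\varepsilon_n)$. Hence $\Sigma\to s$ in probability.

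Fix $k$. Since $\vol Y$ grows polynomially, (R2) shows that with probability $1-o(1)$ every set of at most $k$ indices $z$ is linearly independent. The events are then $k$-wise independent. Let $e_h$ be the $h$-th elementary symmetric function of their probabilities. By Bonferroni's inequalities, the probability that none occurs is within $e_k$ of $\sum_{h<k}(-1)^he_h$. For fixed $h$, we have $e_h=\Sigma^h/h!+O_h(\varepsilon_n(1+\Sigma)^h)$, which tends to $s^h/h!$ in probability.

Thus every limit point of \eqref{eq:palm} is within $s^k/k!$ of $\sum_{h<k}(-s)^h/h!$. Letting $k\to+\infty$ completes the proof.
\end{proof}

\section{Further questions}

The use of (MS) gives no rate of convergence. We expect that the error in Theorem \ref{th:A} is a negative power of $Q$. In prime degree, we expect that the distance from $\mu_{K,\fa}$ to $\mu_E^{\rm lin}$ is at most a negative power of $\tau(K,\fa)$.

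Theorem \ref{th:C} gives the exponential law as an iterated limit, in which the discriminant grows before the degree. We have not proved that it holds along families where the two grow together, such as the full cyclotomic fields.

Finally, the problem of finding a closed formula for the density, raised in \cite{Sayous}, remains open. For $E=\CC$, it may be easier for the two universal laws, attached to $\SL_4$ and $\Sp_4$, than for the law of an individual field.

\end{document}
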